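\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem*{rem}{Remark}
\def\inv{^{-1}}

\begin{document}
\title{\textbf{A short proof that the conjugacy problem in special subgroups
of right-angled Artin groups is linear-time}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Crisp, Godelle and Wiest that
fundamental groups of finite special cube complexes, right-angled Artin
groups among them, have a linear-time conjugacy problem. All conjugating
elements are found at once, by searching a directed graph. The only result
we quote in the proof is linear-time pattern matching for ordinary words.
\end{abstract}

\section{Introduction}

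In a free group, a RAM machine decides conjugacy in linear time by cyclic
reduction and pattern matching. The same time bound holds in word-hyperbolic
groups, by Epstein and Holt~\cite{EH}, and in right-angled Artin groups
(RAAGs), by Wrathall~\cite{Wr2} and Liu, Wrathall and Zeger~\cite{LWZ}.
Crisp, Godelle and Wiest~\cite{CGW} extended it to the fundamental group of
any finite cube complex~$X$ with a local isometry to the Salvetti complex of
a RAAG. These are the $A$-special complexes of Haglund and Wise~\cite{HW};
the groups include graph braid groups and most surface groups~\cite{CW}.
More precisely, they proved that free homotopy of edge loops in~$X$ can be
decided in linear time. The purpose of this paper is to give a simpler proof
of that theorem (Theorem~\ref{T:main} below).

The proof in~\cite{CGW} is the only earlier one we know. It splits a
cyclically reduced word into commuting factors, turns each factor into a
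pyramidal piling, and shows that this yields a cyclic normal form which is
unique up to rotation. To deal with base points, it then extracts roots and
applies Servatius' description of centralizers~\cite{Se}. It also relies on
the classical conjugacy criterion for cyclically reduced words.

None of these steps is needed here. Rather than choosing a representative in
each conjugacy class, we solve the equation $uz=zv$. Multiplying $z$ by a
power of~$u$ removes all cancellation from this equation. Its solutions are
then described by the sets of vertices which no arrow leaves in an explicit
directed graph. Searching such graphs gives the least solution, together with
boundedly many words from which all others are built. It remains to follow
these words in~$X$.

Section~\ref{S:raag} solves the equation in a RAAG, and
Section~\ref{S:sub} deduces the theorem.

\section{Conjugators in RAAGs can be found in linear time}\label{S:raag}

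Fix a RAAG $A$, with generators $a_1,\dots,a_N$ and relations saying that
certain pairs of them commute. A \emph{letter} is one of the $2N$ symbols
$a_i^{\pm1}$. Two letters are \emph{independent} if they come from distinct
generators which commute in the presentation, and \emph{dependent} otherwise.
A \emph{swap} exchanges two adjacent independent letters of a word, and a
\emph{cancellation} deletes a factor $ss\inv$. We write $w\equiv w'$, and call
the words \emph{equivalent}, if they are related by swaps alone. We write
$p\preceq w$ if $w\equiv pq$ for some word~$q$.

Several of our ingredients come from earlier work.
Section~\ref{SS:word} is classical: see Cori and Perrin~\cite{CP} for
projections, Servatius~\cite{Se} for reduced words, and
Wrathall~\cite{Wr1,Wr2} for linear-time reduction. We include proofs because
they are short. The equation $uz\equiv zv$ was studied by Duboc~\cite{Du}, who
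showed that its solutions form a recognizable set. Wrathall reduced conjugacy
in~$A$ to its solvability, and this is decided in~\cite{LWZ} by pattern
matching, with a bound of the same kind as our Lemma~\ref{L:bound}; see
also~\cite{Me,HLM}. Making a conjugator positive by multiplying it by a power
of a suitable element is a familiar device in Garside theory, and the use of
one minimal conjugator per generator is due to Franco and
Gonz\'alez-Meneses~\cite{FG1,FG2}. What we add is the graph of
Section~\ref{SS:graph}, and its use to compute all solutions in linear time
and thereby settle the base point problem.

In a free group, one compares cyclically reduced words $u$ and $v$ of equal
length by looking for $v$ in the periodic word $u^\infty=uuu\cdots$. We shall
do this for each pair of dependent letters separately, and the graph will make
the answers agree. We use the algorithm of Knuth, Morris and Pratt~\cite{KMP},
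which lists all occurrences of a word $p$ as a factor of a word $q$ in time
$O(|p|+|q|)$.

\subsection{Projections and reduced words}\label{SS:word}

By a \emph{pair} we mean a set $e$ of two distinct dependent letters. Every
letter $s$ lies in a pair, for instance $\{s,s\inv\}$. The \emph{projection}
$w_e$ of a word $w$ is obtained by erasing the letters outside~$e$.

\begin{lemma}\label{L:proj}
We have $p\preceq w$ if and only if $p_e$ is a prefix of $w_e$ for every
pair~$e$. Hence $w\equiv w'$ if and only if $w_e=w'_e$ for every~$e$, and
common prefixes or suffixes may be removed from an equivalence.
\end{lemma}

\begin{proof}
Swaps do not change projections, so the condition is necessary. Conversely,
suppose it holds and $p=sp'$. Every $w_e$ with $s\in e$ begins with~$s$, so
the first $s$ in $w$ is preceded only by letters independent of~$s$. Thus
$w\equiv sw'$, and induction gives $p'\preceq w'$.
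\end{proof}

Call $s$ \emph{initial} in $w$ if $s\preceq w$, that is, if every $w_e$ with
$s\in e$ begins with~$s$. Define \emph{final} letters symmetrically. We store
a word as the list of its projections, each in a double-ended queue. It then
takes constant time to append a letter, or to find and remove an initial or
final letter. Removing initial letters one by one returns an equivalent word.

A word is \emph{reduced} if it has no factor $sms\inv$ in which every letter
of $m$ is independent of the letter~$s$. Swaps never change the order of
dependent letters, so they preserve this property. A word is \emph{cyclically
reduced} if all its powers are reduced.

\begin{lemma}\label{L:red}
\textup{(i)} Reduced words representing the same element of $A$ are
equivalent, and they are its shortest representatives.

\textup{(ii)} In linear time, any word can be transformed by swaps and
cancellations into a reduced word $pup\inv$ with $u$ cyclically reduced.
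\end{lemma}

\begin{proof}
For a reduced word $w$ and a letter $s$, put $w*s=w'$ if $w\equiv w's\inv$,
and $w*s=ws$ if $s\inv$ is not final in~$w$. This is again reduced, and is
well defined up to equivalence. We have $(w*s)*s\inv\equiv w$: this is clear
in the second case, and in the first case $s$ is not final in $w'$ because
$w$ is reduced. The operation $*s$ reads and changes only the projections
to pairs containing $s$ or~$s\inv$, so $*s$ and $*t$ commute when $s$ and $t$
are independent. Hence $A$ acts on the equivalence classes of reduced words.
A reduced word sends the empty word to itself, that is, $1*w\equiv w$. This
proves the first half of~(i). For an arbitrary word~$w$, the reduced word
$1*w$ is obtained from $w$ by swaps and cancellations, in linear time. In
particular it is no longer than~$w$, which proves the second half.

Now, as long as some letter $s$ is initial and $s\inv$ is final, remove both.
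In linear time we obtain $1*w\equiv pup\inv$, where no such letter exists
for~$u$. Suppose a power of $u$ had a factor $sms\inv$ as above. It cannot lie
in one copy of~$u$, since $u$ is reduced. Nor can $m$ contain a whole copy,
since $s$ occurs in~$u$. So it straddles two consecutive copies, making $s$
final and $s\inv$ initial in~$u$, a contradiction.
\end{proof}

\subsection{Conjugating without cancellation}

\begin{defn}
A \emph{conjugator from $u$ to $v$} is a word $z$ such that $uz\equiv zv$.
\end{defn}

Note that no cancellation is allowed in this definition.

\begin{lemma}\label{L:pos}
Let $u,v$ be cyclically reduced, and let $g$ be a word with $ug=gv$ in~$A$.
For $n$ large, any reduced word $z$ representing $u^ng$ is a conjugator from
$u$ to~$v$.
\end{lemma}

\begin{proof}
Write $\|\cdot\|$ for word length in~$A$, so that $\|u^n\|=n|u|$ by
Lemma~\ref{L:red}. By the triangle inequality, the integers
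$n|u|-\|u^ng\|$ are non-decreasing in $n$ and at most~$|g|$. They are
therefore eventually constant. So for large $n$ we have
$\|u^{n+1}g\|=|u|+|z|$, which says that $uz$ is a shortest word. The word
$zv$ represents the same element, so $|v|\ge|u|$. By symmetry $|v|=|u|$, and
$zv$ is shortest too. Shortest words are reduced, so $uz\equiv zv$ by
Lemma~\ref{L:red}.
\end{proof}

\subsection{The graph of conjugators}\label{SS:graph}

Let $u$ and $v$ be any two words of length $\ell\geq1$ in which each letter
occurs equally often. By Lemma~\ref{L:proj}, $z$ is a conjugator if and only
if $u_ez_e=z_ev_e$ for every pair~$e$. This is automatic if $u_e$ is empty.
Call the other pairs \emph{active}. For an active pair,
\[
u_ez_e=z_ev_e \quad\Longleftrightarrow\quad
z_ev_e \text{ is a prefix of } u_e^\infty .
\]
Indeed, the equation gives $u_e^nz_e=z_ev_e^n$ for all~$n$, whence the prefix
property. Conversely, if $z_ev_e$ is a prefix of $u_e^\infty$, then so is
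$u_ez_e$, and the two have the same length.

Say that $k\ge0$ is \emph{good for~$e$} if $v_e$ occurs in $u_e^\infty$
immediately after the first $k$ letters. This depends only on $k$
modulo~$|u_e|$. We have shown:
\begin{quote}
$(\ast)$\quad $z$ is a conjugator from $u$ to $v$ if and only if, for every
active pair~$e$, the word $z_e$ is a prefix of $u_e^\infty$ whose length is
good for~$e$.
\end{quote}

\begin{defn}
The directed graph $G(u,v)$ has vertices $0,1,2,\dots$, where $i\geq1$
\emph{carries} the $i$th letter of~$u^\infty$. For each active pair~$e$, the
\emph{$e$-line} $0=i_0<i_1<i_2<\cdots$ consists of $0$ and the vertices
carrying a letter of~$e$. Along each such line we draw
\begin{itemize}
\item a backward arrow $i_{k+1}\to i_k$ for every $k$, and
\item a forward arrow $i_k\to i_{k+1}$ for every $k$ which is not good for~$e$.
\end{itemize}
A set $P$ of vertices is \emph{closed} if it is finite, contains~$0$, and no
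arrow leaves it. We write $u[P]$ for the word formed by the letters which $P$
carries, in increasing order of the vertices.
\end{defn}

Thus $P$ is closed exactly when it meets each $e$-line in a segment
$\{i_0,\dots,i_k\}$ with $k$ good for~$e$. Let $R(i)$ be the set of vertices
reachable from~$i$, including $i$ itself. Backward arrows show that
$0\in R(i)$, so $R(i)$ is closed whenever it is finite. Every closed set
containing $i$ contains~$R(i)$.

\begin{lemma}\label{L:closed}
\textup{(i)} If $P$ is closed, then $u[P]$ is a conjugator from $u$ to~$v$.

\textup{(ii)} Let $z$ be a conjugator from $u$ to $v$, and let $i$ be either
$0$ or the first vertex carrying some letter which occurs in~$z$. Then $R(i)$
is finite and $u[R(i)]\preceq z$.
\end{lemma}

\begin{proof}
Part (i) is immediate from $(\ast)$. For (ii), let $P$ consist of $0$ and,
for each letter $s$ of~$u$, the first $|z|_s$ vertices carrying~$s$, where
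$|z|_s$ counts the occurrences of $s$ in~$z$. By $(\ast)$, the set $P$ meets
each $e$-line in $\{i_0,\dots,i_k\}$, where $k=|z_e|$ is good. So $P$ is
closed, and contains~$R(i)$. Hence $u[R(i)]_e$ is a prefix of $z_e$ if $e$ is
active, and it is empty otherwise. Apply Lemma~\ref{L:proj}.
\end{proof}

\begin{exam}
Let $A=\langle a,b,c\mid ac=ca\rangle$, $u=abc$ and $v=cba$. For the pairs
$\{a,b\}$ and $\{b,c\}$ the good numbers are the odd ones; for the other
active pairs all numbers are good. The forward arrows are
$0\to1$, $2\to4$, $5\to7,\dots$ on the $\{a,b\}$-line, and
$0\to2$, $3\to5$, $6\to8,\dots$ on the $\{b,c\}$-line. So
$R(0)=\{0,1,2,4\}$, and the least conjugator is $aba$. Indeed
$abc\cdot aba\equiv aba\cdot cba$.
\end{exam}

The next lemma shows that only a linear part of the graph has to be searched.

\begin{lemma}\label{L:bound}
If $R(0)$ is finite, then $R(0)\subset[0,4N\ell]$.
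\end{lemma}

\begin{proof}
Suppose a path leads from $0$ to a vertex beyond $4N\ell$; we may assume that
it never returns to~$0$. An arrow advances by at most~$\ell$, so the path
visits, in this order, a vertex in each of the intervals
$(2r\ell,(2r+1)\ell\,]$ for $r=0,\dots,2N$. Two of these $2N+1$ vertices,
say $i<j$, carry the same letter, and $j>i+\ell$. The vertex $i+\ell$ carries
this letter too, so backward arrows lead from $j$ to $i+\ell$. We obtain a
path from $i$ to $i+\ell$ which avoids~$0$. Translation by $\ell$ preserves
the arrows between nonzero vertices, so $R(0)$ contains $i+n\ell$ for all
$n\geq0$.
\end{proof}

\subsection{Calculating all conjugators}

\begin{prop}\label{P:all}
There is a linear-time algorithm which, given words $u$ and $v$, either
reports that there is no conjugator from $u$ to~$v$, or outputs a word $z_0$
and a set $C$ of at most $2N$ words with the following properties. We have
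$|z_0|\le4N|u|$, the words of $C$ have length at most $\max(|v|,1)$, and the
conjugators from $u$ to $v$ are exactly the words equivalent to a product
\[
z_0c_1\cdots c_n,\qquad n\ge0,\quad c_1,\dots,c_n\in C.
\]
\end{prop}

\begin{proof}
There is no conjugator unless each letter occurs equally often in $u$
and~$v$, so assume this. If both words are empty, take $z_0$ empty and let
$C$ be the set of letters. Otherwise let $\ell\ge1$ be their length.

For each active pair $e$, find the good numbers by matching $v_e$ against
$u_eu_e$. Build $G(u,v)$ up to the vertex $(4N+1)\ell$; this part has
$O(\ell)$ vertices and arrows. Search it from~$0$. If the search passes
$4N\ell$, there is no conjugator, by Lemmas~\ref{L:bound}
and~\ref{L:closed}. Otherwise it has found $R(0)$, and $z_0=u[R(0)]$ is a
conjugator with $z_0\preceq z$ for every conjugator~$z$.

Next consider $G(v,v)$, in which $\{0,\dots,\ell\}$ is closed. For each
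letter $s$ occurring in~$v$, put $c_s=v[R(i)]$, where $i$ is the first vertex
carrying~$s$. This is a nonempty word of length at most~$\ell$, found by one
search. For each letter $s$ independent of all letters of~$v$, put $c_s=s$.
Let $C$ be the set of these words. All of this takes time $O(\ell)$. Each
$c\in C$ satisfies $vc\equiv cv$, so every product $z_0c_1\cdots c_n$ is a
conjugator.

For the converse, observe that if $p$ and $pq$ are conjugators from some word
$w$ to~$v$, then $pvq\equiv wpq\equiv pqv$, and so $vq\equiv qv$. Every
conjugator from $u$ to $v$ is therefore equivalent to $z_0q$ with
$vq\equiv qv$. By the same observation (with $w=v$) and induction on $|q|$,
it suffices to find $c\in C$ with $c\preceq q$ whenever such a $q$ is
nonempty. If $q$ and $v$ have a letter $s$ in common, then $c_s\preceq q$ by
Lemma~\ref{L:closed}. If they do not, let $s$ be the first letter of~$q$. By
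$(\ast)$ no active pair contains~$s$, so $s$ is independent of all letters
of~$v$, and $c_s=s\preceq q$.
\end{proof}

Together with Lemmas~\ref{L:red} and~\ref{L:pos}, this already solves the
conjugacy problem in $A$ in linear time.

\section{The conjugacy problem in special subgroups}\label{S:sub}

\subsection{The complexes and the main theorem}

Let $Y$ be the Salvetti complex of~$A$. It has one vertex, an oriented edge
for each generator, a square for each commutation relation, and a higher cube
for each larger set of commuting generators; thus $\pi_1(Y)=A$. As
in~\cite{CGW}, we fix a finite cube complex $X$ and a cubical map
$\Phi\colon X\to Y$, taking open cubes isometrically onto open cubes, with
two properties.
\begin{itemize}
\item \emph{Injectivity:} the induced map of universal covers is injective.
\item \emph{Convexity:} for each vertex $x$ of $X$, the image of the link of
$x$ contains every edge of the link of $\Phi(x)$ whose two ends it contains.
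\end{itemize}

Each oriented edge of $X$ is labelled by a letter through~$\Phi$. By
injectivity, at most one edge with a given label leaves a given vertex. So an
edge path is determined by its first vertex $x$ and its label~$w$. If this
path exists and ends at~$y$, we write $x\cdot w=y$, and we denote the path by
the \emph{based word} $xwy$. The partial map $(x,s)\mapsto x\cdot s$ is stored
in a fixed table, so $x\cdot w$ is computed, or found to be undefined, in time
$O(|w|)$.

\begin{thm}[Crisp, Godelle and Wiest]\label{T:main}
Given based words $xux$ and $yvy$ of lengths $\ell_1$ and $\ell_2$, a RAM
machine can decide in time $O(\ell_1+\ell_2)$ whether these loops are freely
homotopic in~$X$. The constant depends only on $X$, $Y$ and~$\Phi$.
\end{thm}

It follows that the conjugacy problem in $\pi_1(X)$ is linear-time for any
finite generating set: replace each generator by a fixed edge loop at the base
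point, which increases lengths by at most a constant factor.

\subsection{Base points and conjugators}

As pointed out in~\cite{CGW}, it is not enough to test conjugacy in~$A$. If
$A$ is free on $a,b$, and $X$ consists of two loops labelled $a$ joined by an
edge labelled~$b$, then the two loops have the same label but are not freely
homotopic. We must also keep track of where a conjugator leads in~$X$. The
following observation, also from~\cite{CGW}, is all the geometry we need.

\begin{lemma}\label{L:lift}
If $x\cdot w=y$ and $w'$ is obtained from $w$ by swaps and cancellations,
then $x\cdot w'=y$, and the two paths are homotopic relative to their
endpoints.
\end{lemma}

\begin{proof}
A subpath labelled $ss\inv$ runs along an edge and back, by uniqueness of
labels. Consider a subpath labelled $st$, with $s$ and $t$ independent. The
edges labelled $s\inv$ and $t$ which leave its middle vertex map to a corner
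of a square of~$Y$. By convexity and uniqueness of labels, they form a corner
of a square of~$X$ above it. The other two sides of this square read~$ts$.
\end{proof}

\begin{prop}\label{P:crit}
Let $u$ and $v$ be cyclically reduced. Loops $xux$ and $yvy$ are freely
homotopic if and only if $x\cdot z=y$ for some conjugator $z$ from $u$
to~$v$.
\end{prop}

\begin{proof}
Given such a $z$, the paths $x\,uz\,y$ and $x\,zv\,y$ are homotopic by
Lemma~\ref{L:lift}, so the loops are freely homotopic. Conversely, a free
homotopy gives an edge path $xgy$ such that $x\,ug\,y$ and $x\,gv\,y$ are
homotopic. Applying $\Phi$ shows that $ug=gv$ in~$A$. For large~$n$, reducing
$u^ng$ by swaps and cancellations gives a conjugator~$z$, by
Lemma~\ref{L:pos}. Since $x\cdot u^ng=y$, Lemma~\ref{L:lift} gives
$x\cdot z=y$.
\end{proof}

\subsection{The linear-time algorithm}

\begin{proof}[Proof of Theorem~\ref{T:main}]
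The algorithm has three steps.

(1) By Lemma~\ref{L:red}, transform $u$ into $pu'p\inv$ with $u'$ cyclically
reduced. Replace $u$ by $u'$ and $x$ by $x\cdot p$. By Lemma~\ref{L:lift},
this gives a freely homotopic loop. Do the same for~$yvy$.

(2) Apply Proposition~\ref{P:all} to $u$ and $v$. If there is no conjugator,
or if $x\cdot z_0$ is undefined, answer ``NO''.

(3) Form a directed graph on the vertices of~$X$, with an arrow
$x'\to x'\cdot c$ for each vertex $x'$ and each $c\in C$ for which
$x'\cdot c$ is defined. Answer ``YES'' if $y$ is reachable from $x\cdot z_0$,
and ``NO'' otherwise.

By Lemma~\ref{L:lift}, equivalent words define the same partial map on
vertices. So Propositions~\ref{P:crit} and~\ref{P:all} say that the loops are
freely homotopic exactly when $x\cdot z_0c_1\cdots c_n=y$ for some $n\geq0$
and $c_1,\dots,c_n\in C$. This is what the algorithm tests. Steps (1) and (2)
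take linear time. Step~(3) follows at most $2N$ words of linear length from
each of the boundedly many vertices of~$X$, and then searches a graph of
bounded size.
\end{proof}

\begin{rem}
The constant is polynomial in the size of the data. Suppose $X$ has $V$
vertices. Each letter lies in fewer than $2N$ pairs, so step~(1) costs
$O(N^2)$ per letter. The searches in step~(2) examine $O(N^2\ell)$ arrows in
all, and step~(3) costs $O(NV)$ per letter. The total time is
$O\bigl(N(N+V)(\ell_1+\ell_2+1)\bigr)$.
\end{rem}

\end{document}
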